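\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\newcommand{\defining}[1]{\textbf{#1}}
\newcommand{\pos}[1]{\langle #1^{\,n-1}\rangle}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}

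\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[The movable cone volume of weak Fano varieties]{The movable cone volume
of weak Fano varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derenthal, Joyce and Teitler showed that Peyre's constant $\alpha$ of a
generalized Del Pezzo surface is obtained from that of an ordinary one by
dividing by the order of a Weyl group. We prove such a formula for every
smooth weak Fano specialization of a Fano variety, in any dimension and in any
characteristic, including mixed characteristic. The varieties need not be
split. More generally, we show that $\alpha$ is divided by an integer under
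every smooth specialization of weak Fano varieties with constant geometric
Picard number and perfect residue field. The proofs do not use the minimal
model program.
\end{abstract}

\maketitle

\section{Introduction}

A \defining{Fano variety} is a smooth projective geometrically integral
variety with ample anticanonical class. If this class is only required to be
nef and big, one speaks of a \defining{weak Fano variety}. We always assume
that the dimension $n$ is at least $2$. For $n=2$ these are the ordinary and
the generalized Del Pezzo surfaces.

Peyre's constant $\alpha(Y)$ of a weak Fano variety $Y$ is the volume of the
slice of anticanonical degree $1$ in the dual of the pseudo-effective cone;
see Section~\ref{section:definition}. This dual is the cone of movable curves,
and for a surface it is the nef cone. Our starting point is the following
theorem of Derenthal, Joyce and Teitler.

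\begin{thm}[{\cite[Theorem~1.3]{DJT}}]\label{thm:DJT}
If $X$ and $Y$ are split Del Pezzo surfaces of equal degree $d\le7$, with $X$
ordinary and $Y$ generalized, then $\alpha(Y)=\alpha(X)/\#W(R_Y)$. Here $R_Y$
is the root system having the $(-2)$-curves of $Y$ as a base.
\end{thm}

They also treat non-split surfaces \cite[Corollary~7.5]{DJT}. The computation
of $\alpha(X)$ for ordinary Del Pezzo surfaces was completed in \cite{DEJ}.

We extend Theorem~\ref{thm:DJT} to all dimensions and all characteristics.
Equality of degrees is replaced by the requirement that $X$ specialize to $Y$.
Let $R$ be a complete discrete valuation ring with fraction field $\KK$ and
residue field $\kappa$, of any characteristics. A \defining{family} is a
smooth projective $R$-scheme $\cY$ with geometrically connected fibers of
dimension $n$. Its generic fiber is denoted by $X$, its special fiber by $Y$,
and the geometric fibers by $\bX$ and $\bY$.

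We call $\cY$ a \defining{weak Fano family} if $Y$ is weak Fano and $\bX$,
$\bY$ have the same Picard number. The second condition follows from the first
if $X$ is Fano, if $\KK$ has characteristic $0$, or if $H^2(Y,\O_Y)=0$. In a
weak Fano family $X$ is weak Fano as well, and specialization embeds $N^1(X)$
in $N^1(Y)$ with finite index
\[ \iota=[N^1(Y):N^1(X)]. \]
This index compares the measures used to define $\alpha(X)$ and $\alpha(Y)$.
It equals $1$ whenever $H^2(Y,\O_Y)=0$, for instance if $n=2$ or if $\kappa$
has characteristic $0$. Our first result is proved in
Section~\ref{section:tiling}.

\begin{thm}\label{thm:tiling}
Let $\cY$ be a weak Fano family with $\kappa$ perfect. There is a finite set
$\mathcal G$ of injective homomorphisms $g\colon N^1(X)\to N^1(Y)$, each taking
$K_X$ to $K_Y$, such that the cones $\Eff(Y)^\vee\circ g$ have disjoint
interiors and have union $\Eff(X)^\vee$. In particular,
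\[ \frac{\alpha(X)}{\alpha(Y)}=\sum_{g\in\mathcal G}[N^1(Y):gN^1(X)] \]
is a positive integer.
\end{thm}

To identify this integer, consider on $N^1(\bY)_\R$ the form
\[ q(\xi,\eta)=\xi\cdot\eta\cdot(-K_Y)^{n-2}. \]
We say that $Y$ is \defining{nondegenerate} if $q$ is. All generalized Del
Pezzo surfaces are nondegenerate. By the Hodge index theorem, so are all Fano
varieties and their weak Fano specializations. A prime divisor $E\subset\bY$
is \defining{crepant} if $(-K_Y)^{n-1}\cdot E=0$. We show that the crepant
divisors of a nondegenerate $Y$ are the simple roots of a root system
$R_{\bY}$. Let $W_Y$ be the subgroup of its Weyl group $W(R_{\bY})$ commuting
with the Galois action. Our main result is proved in
Section~\ref{section:weyl}.

\begin{thm}\label{thm:weyl}
Let $\cY$ be a weak Fano family with $Y$ nondegenerate. Then
$W(R_{\bX})\subset W(R_{\bY})$, and for every $\xi\in N^1(\bX)_\R$
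\begin{equation}\label{eq:minvol}
\min_{w\in W(R_{\bX})}\vol_X(w\xi)=\min_{w\in W(R_{\bY})}\vol_Y(w\xi).
\end{equation}
Moreover,
\[ \#W_X\cdot\alpha(X)=\iota\cdot\#W_Y\cdot\alpha(Y). \]
\end{thm}

Here $\kappa$ may be imperfect. A Fano variety has no crepant divisors, so we
obtain the direct generalization of Theorem~\ref{thm:DJT}.

\begin{cor}\label{cor:fano}
Let $\cY$ be any family with $X$ Fano and $Y$ weak Fano. Then
\[ \Eff(\bX)=\bigcap_{w\in W(R_{\bY})}w\Eff(\bY)
\qquad\text{and}\qquad
\alpha(Y)=\frac{\alpha(X)}{\iota\cdot\#W_Y}. \]
\end{cor}

Theorem~\ref{thm:DJT} is recovered by moving the blown-up points into general
position over $\kappa[[t]]$. Nefness of $-K_Y$ is needed in
Theorem~\ref{thm:tiling}, and for degenerate $Y$ the reflections defined by $q$
do not account for the change in $\alpha$; see Section~\ref{section:examples}.
In the degenerate case we do not identify the integer of
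Theorem~\ref{thm:tiling} with the index of a subgroup. We also do not decide
whether $\iota>1$ can occur.

\subsection*{Earlier work and method}

Over the complex numbers, the pseudo-effective cone is constant in families of
Fano varieties; see de Fernex and Hacon \cite{dFH}, who credit the observation
to Lazarsfeld and Musta\c t\u a. Reflections govern the jumping of nef and
movable cones of divisors on Calabi--Yau threefolds \cite{Wilson,Lutz1} and,
by recent work of Lutz \cite{Lutz2}, on complex threefolds with nef
anticanonical class, unobstructed deformations and $H^2(\O)=0$. There the
reflections come from flops of the total space. In positive characteristic,
Tanaka \cite{Tanaka} shows that the nef cone is constant in families of Fano
threefolds.

Our main concern is positive residue characteristic in arbitrary dimension.
Here we cannot appeal to flops, to resolution of singularities or to the base
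point free theorem, and invariance of plurigenera fails \cite{Brivio}. We work
with volumes instead. In Section~\ref{section:extension} we combine Siu's
inductive method \cite{Siu,Paun} with Bhatt's vanishing theorem
\cite{Bhatt,BMP} to extend sections from $Y$. This yields
$\vol_X(L)=\vol_Y(L-N(L))$, where $N(L)$ is an effective sum of crepant
divisors depending convexly on $L$. It also shows that $N(L)$ may be rounded
down when $L$ is integral. Rounding forces $N$ to be linear on large open
sets, somewhat as in the rationality arguments of \cite{HM}. A second order
expansion of the volume at $-K$ then shows that the linear pieces of
$L\mapsto L-N(L)$ are isometries of $q$. These pieces take the place of the
flops.

\subsection*{Manin's conjecture}

The number $\alpha$ is one of the factors in Peyre's prediction \cite{Peyre}
for the leading constant in Manin's conjecture. It plays the same role in the
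count of rational curves on a variety over a finite field. When $R$ is a ring
of $p$-adic integers, our theorems describe how this factor changes on passing
from a variety to a weak Fano reduction.

\section{Definition of the movable cone volume}\label{section:definition}

Let $Y$ be a weak Fano variety over a field. The group $N^1(Y)$ of line
bundles modulo numerical equivalence is a lattice, of rank $\rho$ say, in the
Galois invariant part of $N^1(\bY)_\R$. Its closed effective cone is
$\Eff(Y)=\Eff(\bY)\cap N^1(Y)_\R$. Normalize Lebesgue measure on the dual space
of $N^1(Y)_\R$ by the lattice dual to $N^1(Y)$. As in \cite{Peyre,DJT}, set
\[ \alpha(Y)=\rho\cdot\Vol\{\gamma\in\Eff(Y)^\vee:\gamma\cdot(-K_Y)\le1\}. \]

\subsection{Specialization}

Let $\cY$ be a family. We write line bundles additively and put $A=-K_{\cY/R}$.
We have $\Pic(X)=\Pic(\cY)$, and likewise after finite extensions of $\KK$.
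This gives a specialization map $N^1(\bX)\to N^1(\bY)$ preserving intersection
numbers. It is well defined and injective because, for $H$ ample, $\xi$ is
numerically trivial if and only if $\xi H^{n-1}=\xi^2H^{n-2}=0$. It is
equivariant for the surjection from the Galois group of $\KK$ to that of
$\kappa$. A class that is ample, or nef and big, on $\bY$ has the same property
on $\bX$.

Suppose that $Y$ is weak Fano. The Picard number of $\bX$ equals its second
Betti number if $X$ is Fano \cite{GJ}, and also if $\KK$ has characteristic
$0$, by Kawamata--Viehweg vanishing. Betti numbers are constant in families,
so in these cases the two Picard numbers agree. If $H^2(Y,\O_Y)=0$, then line
bundles lift by deformation theory and Grothendieck's existence theorem, so
again the Picard numbers agree, and $\iota=1$.

For a weak Fano family we write $V=N^1(\bX)_\R=N^1(\bY)_\R$. Both Galois groups
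act through the same finite group $\Gamma$, and
$V^\Gamma=N^1(X)_\R=N^1(Y)_\R$. Call the family \defining{split} if $\kappa$ is
algebraically closed and $N^1(X)=N^1(\bX)$. Every weak Fano family becomes
split over a suitable extension of complete discrete valuation rings. Such a
base change does not affect $V$, the volume functions or the crepant divisors.

\subsection{Volumes of divisors}

We use the following facts about a normal projective variety of dimension $n$
over an algebraically closed field. They hold in every characteristic; see
\cite{LM,Cutkosky}, and \cite{BFJ} for characteristic $0$. We write
$\beta\le M$ if $\beta$ is a class on a normal projective birational model,
with structure map $\mu$, such that $\mu^*M-\beta$ is pseudo-effective.

\begin{enumerate}
\item[(V1)] The function $\vol$ is continuous, is positive exactly on the big
cone, and does not decrease in pseudo-effective directions. On the big cone
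$\vol^{1/n}$ is concave.
\item[(V2)] (Fujita approximation.) For a big line bundle $M$, the volume of
the graded linear series generated by $H^0(jM)$, divided by $j^n$, tends to
$\vol(M)$ as $j\to\infty$.
\item[(V3)] On the big cone $\vol$ is continuously differentiable. Its
differential at $M$ is $n\pos{M}$, where for nef $H$
\[ \pos{M}\cdot H=\sup\{\beta^{n-1}\cdot H:\beta\le M,\ \beta\text{ nef}\}. \]
If $M$ is nef, then $\pos{M}=M^{n-1}$.
\item[(V4)] (Khovanskii--Teissier.) For nef classes $\beta,\beta',H$, the
sequence $\beta^i\beta'^{\,n-1-i}H$ is log-concave.
\end{enumerate}

A class is \defining{movable} if it lies in the closed cone spanned by linear
systems without fixed components. The next lemma is a form of a result of
Lehmann and Xiao \cite{LX}. We include a proof, following that of Diskant's
inequality in \cite{BFJ}, to cover all fields.

\begin{lem}\label{lem:gradient}
Let $X$ be a smooth projective geometrically integral variety. For each
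$\gamma$ in the interior of $\Eff(X)^\vee$ there is a unique big movable class
$L(\gamma)\in N^1(X)_\R$ with $\pos{L(\gamma)}=\gamma$ on $N^1(X)_\R$. It
depends continuously on $\gamma$.
\end{lem}

\begin{proof}
The sublevel sets of $\gamma$ on $\Eff(X)$ are compact, so $\gamma$ attains a
minimum on $\{\vol\ge1\}$. At a minimizer $L$, the form $\pos{L}$ is a positive
multiple of $\gamma$. Removing fixed parts and passing to a limit, we see from
(V2) that each big class is the sum of a movable class of the same volume and
a pseudo-effective class. Hence every minimizer is movable. Rescaling gives
existence. Continuity will follow from uniqueness of the minimizer and
compactness.

Suppose that $L$ and $M$ are both solutions. By concavity,
\[ \vol(M)=\pos{L}\cdot M\ge\vol(L)^{(n-1)/n}\vol(M)^{1/n}, \]
and symmetrically. So we may assume $\vol(L)=\vol(M)=\pos{L}\cdot M=1$. We now
work on $\bX$. Approximating $M$ by rational classes in the interior of the
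movable cone and using (V2), we find nef classes $\beta\le M$ with
$b:=(\beta^n)^{1/(n-1)}\to1$ and $\mu_*\beta\to M$.

Let $s$ be maximal with $\mu^*L-s\beta$ pseudo-effective. If $0\le u<s$ and
$\beta'\le\mu^*L-u\beta$ is nef, then
$(\beta'+u\beta)^{n-1}\beta\le\pos{L}\cdot M=1$. By (V4),
$(\beta'^{\,n-1}\beta)^{1/(n-1)}\le1-ub$. Thus $sb\le1$, and by (V3)
\[ 1=\vol(L)\le n\int_0^s(1-ub)^{n-1}\,du=\frac{1-(1-sb)^n}{b}. \]
Hence $s\to1$. Pushing forward, we find that $L-M$ is pseudo-effective. So is
$M-L$, and therefore $L=M$.
\end{proof}

\section{Extension of sections}\label{section:extension}

In this section $\cY$ is a family with $\kappa$ algebraically closed. We write
$K=K_{\cY/R}$ and fix a very ample line bundle $H$ on $\cY$. Our goal is the
following estimate.

\begin{thm}\label{thm:extension}
Suppose that $A=-K$ is nef on $Y$. Let $L\in\Pic(\cY)$, let $m\in\Z$, and let
$D\sim_\Q L+mA$ be an effective $\Q$-divisor whose support does not contain
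$Y$. Then
\[ \vol_X(L)\ge\vol_Y(L-\lfloor D|_Y\rfloor). \]
\end{thm}

\subsection{Alterations and traces}

An \defining{alteration} is a projective, surjective, generically finite
morphism from a normal integral scheme.

\begin{prop}\label{prop:vanishing}
Let $\cZ$ be an integral flat projective $R$-scheme of relative dimension $n$.
Let $\cN$ be a semiample line bundle on $\cZ$ which is big on the generic
fiber. Then each $R$-torsion class in $H^n(\cZ,\cN^{-1})$ is killed by pullback
to some alteration.
\end{prop}

\begin{proof}
Let $\fm\subset R$ be the maximal ideal. A torsion class comes from
$H^nR\Gamma_\fm R\Gamma(\cZ,\cN^{-1})$, and $n<\dim\cZ$. If $\kappa$ has
positive characteristic, the direct limit of these groups over all finite
covers of $\cZ$ is zero. This is Bhatt's vanishing theorem \cite{Bhatt} in the
form \cite[Corollary~3.7]{BMP}, which includes equal characteristic. If
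$\kappa$ has characteristic $0$, the group vanishes on a resolution of $\cZ$,
by the dual form of Kawamata--Viehweg vanishing \cite{Murayama}.
\end{proof}

For an effective $\Q$-divisor $\Delta$ on $Y$, let $\tau(\Delta)$ denote its
test ideal in positive characteristic and its multiplier ideal in
characteristic $0$. We have
$\tau(\Delta)=\tau(\{\Delta\})\cdot\O_Y(-\lfloor\Delta\rfloor)$, and
$\tau(\{\Delta\})$ is trivial wherever the fractional part $\{\Delta\}$ has
simple normal crossing support. By the main theorem of \cite{BST}, for every
alteration $f\colon Z\to Y$ with $f^*\Delta$ Cartier, the image of the trace
map $f_*\omega_Z(-f^*\Delta)\to\omega_Y$ contains $\tau(\Delta)\omega_Y$. We
need a global version which is uniform in $f$. The argument is of a familiar
kind; compare \cite{Schwede,HLS}.

\begin{lem}\label{lem:trace}
Fix $\Delta$ and a line bundle $G$ on $Y$, and put $G_r=G+rH$. For $r\gg0$ the
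following holds. For every alteration $f\colon Z\to Y$ with $f^*\Delta$
Cartier, the kernel of
\[ H^n(Y,-G_r)\longrightarrow H^n(Z,-f^*(G_r-\Delta)) \]
is orthogonal under Serre duality to $H^0(Y,\tau(\Delta)\otimes(K+G_r))$.
\end{lem}

\begin{proof}
The dual map is the trace
$H^0(Z,\omega_Z(f^*(G_r-\Delta)))\to H^0(Y,K+G_r)$. We must show that its image
$T_{f,r}$ contains each section $\sigma$ of $\tau(\Delta)\otimes(K+G_r)$. In
characteristic $0$, the pullback of the twisted form $\sigma$ is a section of
$\omega_Z(f^*(G_r-\Delta))$ with trace $(\deg f)\sigma$, and we are done.

In characteristic $p$, fix $r_1$ such that $G_{r_1}-\Delta-nH$ is ample. With
$\Fr$ the Frobenius, put
\[ \mathcal F_e=\Fr^e_*f_*\omega_Z\bigl(p^ef^*(G_{r_1}-\Delta)\bigr). \]
For $1\le i\le n$, the group $H^i(\mathcal F_e(-iH))$ equals
$H^i(Y,f_*\omega_Z(p^ef^*(G_{r_1}-\Delta-iH)))$. It vanishes for $e\gg0$ by
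Serre vanishing, applied to each residue of $p^e$ modulo a denominator of
$\Delta$. Thus $\mathcal F_e$ is $0$-regular, hence globally generated.
Applying \cite{BST} to $f\circ\Fr^e$, we see that $T_{f,r_1}$ generates a sheaf
containing $\tau(\Delta)\otimes(K+G_{r_1})$.

Any two alterations are dominated by a third, so among the finite-dimensional
spaces $T_{f,r_1}$ there is a smallest one, $T$. For all $f$ and $r\ge r_1$ we
have $T_{f,r}\supset T\cdot H^0(Y,(r-r_1)H)$. For $r\gg0$ the right side
consists of all sections of the sheaf it generates, and this proves the lemma.
\end{proof}

\subsection{The inductive step}

Let $M\in\Pic(\cY)$, let $S$ be an effective divisor on $Y$, and let
$\fa\subset\O_Y$ be a nonzero ideal. We say that $(M,S,\fa)$ \defining{lifts}
if every section in $H^0(Y,\fa\otimes(M-S))\subset H^0(Y,M)$ extends to $\cY$.

\begin{lem}\label{lem:step}
Fix $\fa$ and a line bundle $G$ on $Y$. Let $\Theta$ be an average of finitely
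many effective divisors $\Theta_l$ with $\O_Y(-\Theta_l)\subset\fa$. Let
$L\in\Pic(\cY)$, and let $D\sim_\Q L$ be effective with support not containing
$Y$. For $r\gg0$, and for all $M$ and $S$ with $M|_Y-S\sim G+rH$,
\[ (M,S,\fa)\text{ lifts}\quad\Longrightarrow\quad
(M+L+K,\,S,\,\tau(D|_Y+\Theta))\text{ lifts}. \]
\end{lem}

\begin{proof}
Put $\Delta=D|_Y+\Theta$. Take $r$ so large that $\fa\otimes(G+(r-1)H)$ is
globally generated and that Lemma~\ref{lem:trace} applies to $\Delta$ and
$G+L$. These conditions do not involve $M$ or $S$.

Lift a basis of $H^0(Y,\fa\otimes(M-S))$ to sections of $M$, with base ideal
$\fb\subset\O_\cY$. Then $\fb\O_Y=\fa\cdot\O_Y(-S)$. The sections define a
generically finite map on $Y$, hence also on $X$. Choose an alteration
$\mu\colon\cZ\to\cY$ such that $\mu^*D$ is Cartier and $\fb\O_\cZ=\O_\cZ(-B)$
is invertible. The line bundle
\[ \cN=(\mu^*M-B)+\mu^*(L-D) \]
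is semiample, and it is big on the generic fiber.

Let $\eta\in H^n(\cY,-M-L)$ be a torsion class. By
Proposition~\ref{prop:vanishing}, after replacing $\cZ$ by an alteration we may
assume that $\eta$ maps to zero in $H^n(\cZ,\cN^{-1})$. Let $f\colon Z\to Y$ be
an alteration factoring through a component of the special fiber of $\cZ$, with
$f^*\Theta$ Cartier. The restrictions of $B$ and $\mu^*D$ to $Z$ are defined,
and $B|_Z\le f^*(S+\Theta)$. Hence $\eta|_Y$ maps to zero under
\[ H^n(Y,-M-L)\to H^n(Y,S-M-L)\to H^n(Z,-f^*(M-S+L-\Delta)). \]
By Lemma~\ref{lem:trace}, $\eta|_Y$ is orthogonal to every section $\sigma$ of
$\tau(\Delta)\otimes(K+M+L-S)$.

Now $H^n(Y,-M-L)=H^n(\cY,-M-L)\otimes_R\kappa$. We have shown that $\sigma$, as
a linear form on this space, kills the image of the torsion submodule. It
therefore lifts to an element of $\operatorname{Hom}_R(H^n(\cY,-M-L),R)$. By
relative duality this module is $H^0(\cY,K+M+L)$.
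\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $L'\in\Pic(\cY)$ and let $F$ be an effective divisor on $Y$. Call $(L',F)$
\emph{admissible} if for each $G$ and all $r\gg0$, whenever $(M,S,\O_Y)$ lifts
and $M|_Y-S\sim G+rH$, the triple $(M+L',S+F,\O_Y)$ lifts too. Sums of
admissible pairs are admissible. The pair $(K,0)$ is admissible by
Lemma~\ref{lem:step}. If $L'$ is globally generated, then $(L',0)$ is
admissible by Serre vanishing.

\emph{Step 1: if $(L',F)$ is admissible, then $\vol_X(L')\ge\vol_Y(L'-F)$.}
Take $G=0$, and take $r$ so large that the defining property holds and
$(rH,0,\O_Y)$ lifts. Let $S_1,S_2,\dots$ be arbitrary members of the linear
system $|L'-F|$ on $Y$. Then
\[ (rH+jL',\ jF+S_1+\dots+S_j,\ \O_Y) \]
lifts for all $j$. This follows by induction, because the difference of the
first two entries is always $rH$. Thus $h^0(X,rH+jL')$ is at least the
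dimension of the degree $j$ part of the linear series generated by
$H^0(Y,L'-F)$. Apply this to all multiples of $(L',F)$ and use (V2).

\emph{Step 2: with $F=\lfloor D|_Y\rfloor$, the pair $(L+mA+kK,F)$ is
admissible for $k\gg0$.}
Put $\fa_1=\tau(\{D|_Y\})$. Its zero locus has codimension at least $2$. We
construct an increasing sequence of ideals $\fa_i$ as follows.

Suppose that $\fa_i\ne\O_Y$, and let $y$ be a generic point of its zero locus.
Choose $h\in\O_{Y,y}$ with $h\notin\fa_{i,y}$ and $h\fm_y\subset\fa_{i,y}$. Let
$x_1,x_2$ be part of a regular system of parameters at $y$. There are effective
divisors $\Theta_1,\Theta_2$ with $\O_Y(-\Theta_l)\subset\fa_i$ and with local
equations $hx_1,hx_2$ at $y$. Their average $\Theta$ satisfies
$h\in\tau(\Theta)_y$. Hence
\[ \fa_{i+1}:=\fa_i+\tau(\Theta) \]
strictly contains $\fa_i$. Since $Y$ is noetherian, $\fa_k=\O_Y$ for some $k$.
These ideals do not depend on $G$.

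The ideal $\fa_i$ is itself a finite sum of ideals
$\O_Y(-\Theta')=\tau(\Theta')$ with $\Theta'$ integral. After twisting by a
large multiple of $H$, the sections of a sum of ideals are sums of sections of
the summands. So Lemma~\ref{lem:step}, with $L=0$ and $D=0$, shows that if
$(M,S,\fa_i)$ lifts, then so does $(M+K,S,\fa_{i+1})$, provided that
$M|_Y-S\sim G'+rH$ with $r$ large in terms of $G'$.

Now suppose that $(M,S,\O_Y)$ lifts and $M|_Y-S\sim G+rH$. By
Lemma~\ref{lem:step} with $\Theta=0$, the triple $(M+L+mA+K,S+F,\fa_1)$ lifts.
Then $(M+L+mA+iK,S+F,\fa_i)$ lifts for all $i\le k$. Only finitely many line
bundles $G'$ occur, so one lower bound on $r$ suffices. Finally, $k$ may be
increased because $(K,0)$ is admissible.

\emph{Step 3.} Take $k\ge m$ as in Step~2, and let $\varepsilon>0$ be rational.
The class $(k-m)A+\varepsilon H$ is ample, so its sufficiently divisible
multiples are globally generated. By Step~2, a multiple of
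$(L+\varepsilon H,F)$ is admissible. Apply Step~1 and let $\varepsilon\to0$.
\end{proof}

\section{Tiling the movable cone}\label{section:tiling}

Until the proof of Theorem~\ref{thm:tiling}, we let $\cY$ be a split weak Fano
family. Fix an ample $H$ on $\cY$. Since $A$ is big on $X$, some $aA-H$ with
$a>0$ has a section not vanishing on $Y$. Let $D_0$ be its divisor on $Y$. The
class $A$ is big on every prime divisor outside $D_0$, so $Y$ has only finitely
many crepant divisors $E_i$.

\subsection{Fixed parts}

If $L\in\Pic(\cY)$ has a nonzero section, let $\Fix(L)$ be the fixed divisor of
the linear system cut on $Y$ by $H^0(\cY,L)$. For arbitrary $L$ define,
coefficient by coefficient,
\[ N(L)=\inf_{j\ge1,\ m\ge0}\frac1j\Fix(j(L+mA)),\qquad P(L)=L-N(L). \]
The infimum is over those $j$ and $m$ for which the term is defined.

\begin{lem}\label{lem:fixed}
\begin{enumerate}
\item $N(L)$ is a limit of divisors $\frac1j\Fix(j(L+mA))$ supported on $D_0$.
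\item $N(L)=\sum_i\nu_i(L)E_i$, where the $\nu_i$ extend to continuous,
subadditive, positively homogeneous functions on $V$. They are invariant under
translation by $\R A$ and vanish on classes that are ample on $Y$.
\item For all $L\in V$ and all $i$ we have $q(P(L),E_i)\ge0$ and
$\vol_X(L)\le\vol_Y(P(L))$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Phi(L)=\inf_j\frac1j\Fix(jL)$ where this is defined. As $\Fix$ is
subadditive, $\Phi$ is a limit over sufficiently divisible $j$, and it is
subadditive and homogeneous. It vanishes on ample bundles. From
$(a+m)A=(aA-H)+(H+mA)$ we get $\Phi(A)\le D_0/(a+m)$, so $\Phi(A)=0$. If $L+mH$
is ample, then $\Fix(j(L+maA))\le jmD_0$ for $j\gg0$. Hence $\Phi(L+mA)$ is
defined for large $m$ and decreases to $N(L)$. This proves (1).

It also shows that $N$ is subadditive and homogeneous, and that it vanishes on
$\pm A$ and on ample bundles. If $T$ is numerically trivial, then
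$jN(T)\le N(jT+H)+N(-H)=N(-H)$ for all $j$, so $N(T)=0$. Thus $N$ is a function
of rational numerical classes. Being subadditive and homogeneous, it is
Lipschitz, and it extends to $V$.

For $L\in\Pic(\cY)$, the image of $H^0(\cY,jL)$ in $H^0(Y,jL)$ has dimension
$h^0(X,jL)$, and its sections vanish along $jN(L)$. This gives the inequality
of volumes, which extends to $V$ by homogeneity and continuity. Apply it to
$A+\varepsilon L$ and differentiate at $\varepsilon=0^+$. By (V3) we get
$A^{n-1}\cdot N(L)\le0$, so $N(L)$ is supported on the $E_i$.

Finally, $j(L+mA)-\Fix(j(L+mA))$ is represented by an effective divisor not
containing $E_i$, and $q(A,E_i)=0$. So (1) gives $q(P(L),E_i)\ge0$.
\end{proof}

\begin{prop}\label{prop:volume}
For all $L\in V$ we have $\vol_X(L)=\vol_Y(P(L))$. For $L\in N^1(X)$, this
number also equals $\vol_Y(L-\lfloor N(L)\rfloor)$.
\end{prop}

\begin{proof}
Let $L\in\Pic(\cY)$. The divisors $F=\frac1j\Fix(j(L+mA))$ approach $N(L)$ from
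above, so we can arrange that $\lfloor F\rfloor=\lfloor N(L)\rfloor$. Choose
divisors $D_1,\dots,D_s\in|j(L+mA)|$ on $\cY$ with $D_l|_Y=jF+S_l$, where no
two of $F,S_1,\dots,S_s$ have a common component. The coefficients of the $S_l$
are bounded in terms of their degree. So for large $s$ the divisor
$D=\frac1{sj}\sum D_l$ satisfies $\lfloor D|_Y\rfloor=\lfloor N(L)\rfloor$. By
Theorem~\ref{thm:extension} and Lemma~\ref{lem:fixed},
\[ \vol_X(L)\ge\vol_Y(L-\lfloor N(L)\rfloor)\ge\vol_Y(P(L))\ge\vol_X(L). \]
The first assertion extends to $V$ by homogeneity and continuity.
\end{proof}

If $L\in V$ is big on $X$, then $P(L)$ is big on $Y$. We put
\[ \gamma_L=\pos{P(L)}_Y\in\Eff(Y)^\vee,\qquad
I(L)=\{i:\gamma_L\cdot E_i>0\}. \]

\begin{prop}\label{prop:linear}
Let $L$ be big on $X$. For $i\in I(L)$, the function $\nu_i$ agrees near $L$
with a linear form $\lambda_i\le\nu_i$ taking integer values on $N^1(X)$. The
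maps
\[ g_L\colon V\to V,\qquad g_L(\xi)=\xi-\sum_{i\in I(L)}\lambda_i(\xi)E_i \]
form a finite set as $L$ varies. They satisfy $g_L(A)=A$ and
$\pos{L}_X=\gamma_L\circ g_L$.
\end{prop}

\begin{proof}
For every $i$ choose a supporting form of $\nu_i$ at $L$, that is, a linear
form $\lambda_i\le\nu_i$ with $\lambda_i(L)=\nu_i(L)$. By
Proposition~\ref{prop:volume},
\[ \vol_Y\Bigl(\xi-\sum_i\lambda_i(\xi)E_i\Bigr)\ge\vol_X(\xi) \]
for all $\xi$, with equality at $\xi=L$. The differentials at $L$ therefore
agree:
\[ \pos{L}_X=\gamma_L-\sum_i(\gamma_L\cdot E_i)\lambda_i. \]
This holds for every choice of the $\lambda_i$, so $\lambda_i$ is unique when
$i\in I(L)$. The convex function $\nu_i$ is thus differentiable, and hence
continuously differentiable, on the open cone $U_i$ of big classes $L$ with
$i\in I(L)$.

If $L\in U_i\cap N^1(X)$, then Proposition~\ref{prop:volume} says that adding
the fractional part $\{N(L)\}$ to $P(L)$ does not change its volume. Hence
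$\gamma_L\cdot\{N(L)\}=0$, and $\nu_i(L)$ is an integer.

For arbitrary $L\in U_i$, choose $L_m\in N^1(X)$ with $L_m-mL$ bounded. For
$\xi\in N^1(X)$ and large $m$, the number $\nu_i(L_m+\xi)-\nu_i(L_m)$ is an
integer. By homogeneity it tends to $\lambda_i(\xi)$. So the differential of
$\nu_i$ on $U_i$ is integral, and therefore locally constant. Only finitely
many integral forms satisfy $\lambda_i\le\nu_i$, and they vanish on $A$ because
$\nu_i(\pm A)=0$.
\end{proof}

\subsection{The tiling}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Apply the preceding results to a split base change of $\cY$. For line bundles
on the original family, the divisors $\Fix$ are defined over $\kappa$. Hence
$\nu_i=\nu_j$ on $V^\Gamma$ whenever $E_i$ and $E_j$ are conjugate. So for big
$L\in V^\Gamma$, the class $P(L)$, the form $\gamma_L$ and the set $I(L)$ are
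Galois invariant. As $\kappa$ is perfect, the sum of a Galois orbit of divisors
is defined over $\kappa$. Therefore $g_L$ maps $N^1(X)$ into $N^1(Y)$. From now
on we restrict all maps and forms to $V^\Gamma$.

Let $\gamma$ be an interior point of $\Eff(X)^\vee$, and take $L=L(\gamma)$ as
in Lemma~\ref{lem:gradient}. Then $\gamma=\gamma_L\circ g_L$. Let $\Omega$ be
the set of those $\gamma$ for which $I(L)$ contains all indices and $g_L$ is
invertible. If $\gamma\notin\Omega$, then either $g_L$ is singular or
$\gamma_L$ vanishes on the orbit sum of some $E_i$. In both cases $\gamma$ lies
in one of finitely many proper subspaces. So $\Omega$ is dense in
$\Eff(X)^\vee$. For $\gamma\in\Omega$ we have $P=g_L$ near $L$. Since
$L(\gamma)$ is continuous, $\Omega$ is open and $g_{L(\gamma)}$ is locally
constant on it.

Let $\mathcal G$ be the set of values of this function, and let $\Omega_g$ be
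the open set on which the value is $g$. Put $\sigma_g=\Eff(Y)^\vee\circ g$.
Since $g\xi-P(\xi)$ is effective, $g$ takes big classes on $X$ to big classes
on $Y$. Thus
\[ \Omega_g\subset\sigma_g\subset\Eff(X)^\vee. \]
We claim that $\Omega_g$ is closed in the interior of $\sigma_g$. Let $\gamma$
be a limit point of $\Omega_g$ in that interior. By continuity,
$\gamma_{L(\gamma)}=\gamma\circ g^{-1}$. This form is interior to
$\Eff(Y)^\vee$, so $I(L(\gamma))$ contains all indices. Then $P$ is linear near
$L(\gamma)$, and comparison with nearby points of $\Omega_g$ shows that it
equals $g$ there. Hence $\gamma\in\Omega_g$, as claimed.

By connectedness, $\Omega_g$ is the whole interior of $\sigma_g$. The cones
$\sigma_g$ therefore have disjoint interiors and cover $\Eff(X)^\vee$. The map
$\gamma'\mapsto\gamma'\circ g$ preserves anticanonical degrees and multiplies
normalized measures by $[N^1(Y):gN^1(X)]$. Summing over $g$ gives the formula.
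\end{proof}

\section{Root systems and Weyl groups}\label{section:weyl}

\subsection{Root systems on weak Fano varieties}

In this subsection $Y$ is a nondegenerate weak Fano variety over an
algebraically closed field, and $A=-K_Y$. The Hodge index theorem for ample
classes tending to $A$ shows that $q$ has at most one positive eigenvalue. As
$q(A,A)>0$, the form $q$ is negative definite on $A^\perp$. This subspace
contains the crepant divisors $E_i$. Put
\[ \cC_Y=\{\xi:q(\xi,E_i)\ge0\text{ for all }i\},\qquad
s_i(\xi)=\xi-2\frac{q(\xi,E_i)}{q(E_i,E_i)}E_i. \]

\begin{prop}\label{prop:roots}
The reflections $s_i$ preserve $N^1(Y)$. The $E_i$ are the simple roots of a
root system $R_Y$ in the space they span, with Weyl group generated by the
$s_i$.
\end{prop}

\begin{proof}
We may assume that the ground field is uncountable. Let $E$ be crepant, with
normalization $E'$, and let $H$ be ample. The form $q(\cdot,E)$ is nonzero and
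is nonnegative on the ample cone, so $q(H,E)>0$. Thus $A|_{E'}$ has numerical
dimension $n-2$. By adjunction, $(K_Y+E)|_{E'}-K_{E'}$ is effective.

We claim that an open subset of $E'$ has a proper morphism to a variety $T$ of
dimension $n-2$ such that $A$ has degree zero on the generic fiber. This is
clear for $n=2$. For $n\ge3$, put $H_\varepsilon=(A+\varepsilon H)|_{E'}$. As
$\varepsilon\to0^+$,
\[ H_\varepsilon^{n-1}\to0,\qquad
-K_{E'}\cdot H_\varepsilon^{n-2}\ge(A-E)\cdot H_\varepsilon^{n-2}
\to-q(E,E)>0. \]
Apply the Miyaoka--Mori theorem \cite[Theorem~II.5.8]{Kollar} to general
complete intersection curves for $H_\varepsilon$. It gives, through a general
point of $E'$, a rational curve of $H_\varepsilon$-degree at most
$2(n-1)H_\varepsilon^{n-1}/(-K_{E'}\cdot H_\varepsilon^{n-2})$. For small
$\varepsilon$ this bound is less than $1$, so the curve has $A$-degree zero.

Now take the nef reduction of $A|_{E'}$; see \cite{BCE}, and
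\cite[Section~2.4]{CTX} for positive characteristic. It is a proper morphism
from an open subset of $E'$ to a variety $T$. The class $A$ is numerically
trivial on its very general fibers, every $A$-trivial curve through a very
general point is contracted, and $\dim T$ is at least the numerical dimension
of $A|_{E'}$. Hence $\dim T=n-2$, proving the claim.

After Stein factorization, the generic fiber $C$ is a regular projective curve
with $H^0(C,\O_C)$ equal to the function field of $T$. Degree over this field
defines a homomorphism $\deg_C\colon N^1(Y)\to\Z$. Suppose that $q(\xi,E)>0$,
and write $\xi=H_1-H_2$ with $H_1,H_2$ ample. On $E'$ we have
\[ (mA+H_1)^{n-1}-(n-1)(mA+H_1)^{n-2}H_2=(n-1)m^{n-2}q(\xi,E)+O(m^{n-3}). \]
By Siu's criterion, $mA+\xi$ is big on $E'$ for $m\gg0$. So $\deg_C\xi>0$. It
follows that $\deg_C$ is a positive multiple of $q(\cdot,E)$. In particular
\[ -2\le\deg\omega_C\le\deg_C(K_Y+E)=\deg_CE<0. \]
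Therefore $2q(\xi,E)/q(E,E)=2\deg_C\xi/\deg_CE$ is an integer for all
$\xi\in N^1(Y)$.

We have $q(E_i,E_j)\ge0$ for $i\ne j$. If two effective combinations of
disjoint sets of the $E_i$ have the same class, this class has nonnegative
square, so it is zero and both combinations vanish. Thus the $E_i$ are linearly
independent. They are pairwise obtuse for the positive definite form $-q$ and
have integral Cartan numbers, so they are a base of a root system.
\end{proof}

It follows that $\cC_Y$ is a fundamental chamber for $W(R_Y)$, and that for
$\xi\in\cC_Y$ each $w\xi-\xi$ is an effective combination of the $E_i$. Hence
\begin{equation}\label{eq:dominant}
\vol_Y(\xi)=\min_{w\in W(R_Y)}\vol_Y(w\xi)\qquad(\xi\in\cC_Y).
\end{equation}

\begin{lem}\label{lem:expansion}
For $\xi\in\cC_Y$ and $\varepsilon\to0^+$,
\begin{align*}
\pos{(A+\varepsilon\xi)}&=q(A+(n-1)\varepsilon\xi,\ \cdot\ )+o(\varepsilon),\\
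\vol(A+\varepsilon\xi)&=A^n+n\varepsilon\,q(A,\xi)
+\tbinom n2\varepsilon^2q(\xi,\xi)+o(\varepsilon^2).
\end{align*}
\end{lem}

\begin{proof}
We use Section~\ref{section:tiling} for the constant family with fiber $Y$ over
a power series ring. Put $\xi'=P(\xi)$ and $M_\varepsilon=A+\varepsilon\xi'$,
and let $H$ be ample. If $\beta\le M_\varepsilon$ is nef, then
$\beta A^{n-2}H\le q(M_\varepsilon,H)$. By (V3) and (V4),
\[ \pos{M_\varepsilon}\cdot H\le\frac{q(M_\varepsilon,H)^{n-1}}{q(A,H)^{n-2}}
=q(A,H)+(n-1)\varepsilon\,q(\xi',H)+O(\varepsilon^2). \]

For a lower bound, choose a rational class $\xi_1$ near $\xi$ with $\xi-\xi_1$
ample. Choose $F=\frac1j\Fix(j(\xi_1+mA))$ near $N(\xi_1)$. Then
$F\ge N(\xi_1)\ge N(\xi)$, and $F-N(\xi)$ is as small as we wish. Let $\mu$ be
the normalized blowup of the base ideal of this linear system. We can write
$\mu^*(\xi'+mA)=\beta+B$ with $\beta$ nef, $B$ effective and
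$\mu_*B=F-N(\xi)$. For small $\varepsilon$ the class
$\mu^*M_\varepsilon-\varepsilon B=(1-m\varepsilon)\mu^*A+\varepsilon\beta$ is
nef, so
\[ \pos{M_\varepsilon}\cdot H\ge
q(A,H)+(n-1)\varepsilon\,q(\xi'-\mu_*B,H)+O(\varepsilon^2). \]
Since ample classes span, this proves the first formula with $\xi'$ in place of
$\xi$.

By Proposition~\ref{prop:volume},
$\vol(M_\varepsilon+\varepsilon N(\xi))=\vol(M_\varepsilon)$. Hence
$\pos{M_\varepsilon}\cdot N(\xi)=0$, and the formula just proved gives
$q(\xi',N(\xi))=0$. Then $q(N(\xi),N(\xi))=q(\xi,N(\xi))\ge0$, so $N(\xi)=0$
and $\xi'=\xi$. The second formula follows from the first by integration.
\end{proof}

\subsection{Weyl groups and specialization}

Let $\cY$ be a split weak Fano family with $Y$ nondegenerate. Then $\bX$ is
nondegenerate, with the same form $q$, and we write $\cC_X$ for its chamber.
The maps $N$ and $P$ now refer to $\cY$.

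\begin{prop}\label{prop:folding}
For $L\in\cC_X$, the class $P(L)$ is the point of the orbit $W(R_Y)L$ lying in
$\cC_Y$. Moreover, $W(R_{\bX})\subset W(R_Y)$.
\end{prop}

\begin{proof}
For all $L\in V$ and $\varepsilon>0$ we have $P(L)\in\cC_Y$ and
$P(A+\varepsilon L)=A+\varepsilon P(L)$. Thus
\begin{equation}\label{eq:ray}
\vol_X(A+\varepsilon L)=\vol_Y(A+\varepsilon P(L)).
\end{equation}
Lemma~\ref{lem:expansion} now gives $q(P(L),P(L))=q(L,L)$ for $L\in\cC_X$.

By Proposition~\ref{prop:linear}, $P$ is linear near a big class $L$ unless
$\pos{L}_X$ lies in one of finitely many proper subspaces. Choose nonzero
vectors $z_1,\dots,z_s\in V$ annihilated by these subspaces. Let $L\in\cC_X$
satisfy $q(L,z_l)\ne0$ for all $l$. By Lemma~\ref{lem:expansion},
$\pos{(A+\varepsilon L)}_X\cdot z_l\ne0$ for small $\varepsilon>0$. So $P$ is
linear near $A+\varepsilon L$, and hence near $L$.

The hyperplanes $z_l^\perp$ therefore cut $\cC_X$ into finitely many closed
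polyhedral cones $T$ of full dimension, on each of which $P$ is given by an
isometry $g_T$ of $q$. A convex function dominates any linear form with which
it agrees on an open set. Hence
\begin{equation}\label{eq:convex}
g_T\xi-P(\xi)\in\textstyle\sum_i\R_{\ge0}E_i\qquad\text{for all }\xi\in V.
\end{equation}

We make the following observation. Suppose that a facet of $T$ spans the
hyperplane $\Pi$, and that $g_T\Pi$ is orthogonal to a nonzero class
$\sum c_iE_i$ with all $c_i\ge0$. Then $g_T\Pi=E_i^\perp$ for some $i$. Indeed,
for $L$ in the facet, the terms of $\sum c_i\,q(P(L),E_i)=0$ are nonnegative,
so they all vanish.

Let $T$ and $T'$ share a facet spanning $\Pi$, and suppose $g_T\ne g_{T'}$.
Take $L$ in the interior of $T'$. By \eqref{eq:convex}, $g_TL-g_{T'}L$ is a
nonzero effective combination of the $E_i$. It is orthogonal to $g_T\Pi$,
because the two isometries agree on $\Pi$. So $g_T\Pi=E_i^\perp$ for some $i$.
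The isometry $g_{T'}g_T^{-1}$ is nontrivial and fixes $E_i^\perp$ pointwise, so
it equals $s_i$. On the ample cone of $Y$, which lies in $\cC_X$, we have
$P=\id$. Thus some $g_T$ is the identity. Since $\cC_X$ is convex, we can reach
every $T$ by crossing facets, and all $g_T$ lie in $W(R_Y)$. This proves the
first assertion.

Let $E$ be a crepant divisor of $\bX$. By (V1) and (V3),
$\vol_X(A+\varepsilon E)=A^n$ for $\varepsilon\ge0$. By \eqref{eq:ray} and
Lemma~\ref{lem:expansion}, $P(E)$ lies in $A^\perp$ and has square zero, so
$P(E)=0$. Choose $T$ having a facet in $E^\perp$. By \eqref{eq:convex}, $g_TE$
is an effective combination of the $E_i$, so the observation gives
$g_T(E^\perp)=E_i^\perp$ for some $i$. The reflection in $E$ is therefore
$g_T^{-1}s_ig_T\in W(R_Y)$.
\end{proof}

\subsection{Weyl groups and movable cone volume}

We return to a family which need not be split.

\begin{proof}[Proof of Theorem~\ref{thm:weyl} and Corollary~\ref{cor:fano}]
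For the first two assertions of the theorem we may pass to a split base change.
The inclusion of Weyl groups is in Proposition~\ref{prop:folding}. Both sides
of \eqref{eq:minvol} are then invariant under $W(R_{\bX})$, so we may assume
$\xi\in\cC_X$. By \eqref{eq:dominant} and Proposition~\ref{prop:folding}, the
two sides are $\vol_X(\xi)$ and $\vol_Y(P(\xi))$. These agree by
Proposition~\ref{prop:volume}.

Let $\cK$ be the closure of the cone on which the function \eqref{eq:minvol} is
positive. The latter cone contains $A$, and so
\[ \cK=\bigcap_{w\in W(R_{\bX})}w\Eff(\bX)
=\bigcap_{w\in W(R_{\bY})}w\Eff(\bY). \]
Identify $V$ and $V^\Gamma$ with their duals by means of $q$. Apply
Lemma~\ref{lem:fixed} to the constant family with fiber $\bY$. It shows that
each big class on $\bY$ is the sum of a big class in $\cC_Y$ and an effective
combination of the $E_i$. The first summand lies in $\cK$ by
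\eqref{eq:dominant}. Hence $\Eff(\bY)^\vee=\cK^\vee\cap\cC_Y$. Averaging over
$\Gamma$ projects $\Eff(\bY)$ orthogonally onto $\Eff(Y)$, so
\[ \Eff(Y)^\vee=\cK^\vee\cap V^\Gamma\cap\cC_Y. \]

The space $V^\Gamma$ contains an ample class, so it meets the interior of
$\cC_Y$. A general point of $V^\Gamma$ therefore lies in $w\cC_Y$ for a unique
$w\in W(R_{\bY})$, and uniqueness forces $w$ to commute with $\Gamma$.
Conversely, the finite group $W_Y$ preserves $V^\Gamma$, its measure, the cone
$\cK^\vee$ and the class $A$. So the $W_Y$-translates of $\Eff(Y)^\vee$ tile
$\cK^\vee\cap V^\Gamma$, and
\[ \#W_Y\cdot\alpha(Y)=\rho\cdot
\Vol\{\gamma\in\cK^\vee\cap V^\Gamma:q(\gamma,A)\le1\}, \]
with the measure normalized by the dual lattice of $N^1(Y)$.

The same argument expresses $\#W_X\cdot\alpha(X)$ by the same set, with the
measure normalized by the dual lattice of $N^1(X)$. That measure is $\iota$
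times as large. This proves the theorem. If $X$ is Fano, then $\cY$ is a weak
Fano family, $q$ is nondegenerate, and $W(R_{\bX})$ is trivial. This gives the
corollary.
\end{proof}

\section{Examples}\label{section:examples}

\begin{example}
Let $r\ge2$ and $m\ge2$, and let $a_1,\dots,a_m$ be distinct elements of the
maximal ideal of $R$. Let $\cY$ parametrize chains of modules
\[ R[z]^r=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_m \]
such that $h_i=\Lambda_{i-1}/\Lambda_i$ is a line bundle on which $z$ acts by
$a_i$. This is a convolution family in the affine Grassmannian; compare
\cite{PR} for mixed characteristic. It is a tower of $\PP^{r-1}$-bundles, so
$\iota=1$, and its generic fiber is $X=(\PP^{r-1})^m$. The class
$A=r\sum h_i=r\det(\Lambda_0/\Lambda_m)$ is globally generated, so $Y$ is weak
Fano.

On $Y$, the condition $z\Lambda_{i-1}\subset\Lambda_{i+1}$ defines a prime
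divisor of class $h_{i+1}-h_i$. These $m-1$ divisors are crepant, and there are
no others because $\rho=m$. Thus $R_Y$ has type $\mathbf A_{m-1}$, and
\[ \alpha(X)=\frac1{(m-1)!\,r^m},\qquad\alpha(Y)=\frac1{m!\,(m-1)!\,r^m}. \]
\end{example}

\begin{example}
The definition of $\alpha$ makes sense whenever $-K$ is big, but
Theorem~\ref{thm:tiling} fails in that generality. The Hirzebruch surface
$\mathbb F_e$ has $\alpha=1/(2e+4)$. The surface $\mathbb F_1$ specializes to
$\mathbb F_3$, and the ratio of the two values is $5/3$.
\end{example}

\begin{example}
Let $R=\mathbb C[[t]]$, and let $x,y,z,w,u$ be five of the coordinates on
$\PP^7_R$. Blow up $\{x=y=z=w=0\}$. The strict transform of $\{x=y=z=0\}$ is
isomorphic to this linear space; blow up its hyperplane $\{w=tu\}$. Let
$F_1,F_2$ be the total transforms of the exceptional divisors, and let $H$ be
the hyperplane class. The ideal $(x,y,z,w(w-tu))$ becomes $\O(-F_1-F_2)$, so
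$2H-F_1-F_2$ is globally generated. A general member $\cY$ of
$|7H-3F_1-3F_2|$ is therefore a weak Fano family with $n=6$ and $A=H$.

Every crepant divisor of either fiber has image of dimension at most $3$ in
$\PP^7$. It lies in the radical of $q$ and defines no orthogonal reflection.
Nevertheless $\alpha(X)>\alpha(Y)$. Indeed, $F_1-F_2$ is effective on $Y$,
since there the second center lies in the first exceptional divisor. On $X$ it
is an exceptional divisor with a negative coefficient, so it is not
pseudo-effective. Thus the integer in Theorem~\ref{thm:tiling} is at least $2$.
\end{example}

\end{document}
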